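\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\Mn}{M$^{\natural}$}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}

\begin{document}

\title[Undecidability of Implementability]{Implementability of Distributional Objectives\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A distributional objective is implementable if, for every set of students and every initial matching, some strategy-proof, individually rational, and constrained efficient mechanism weakly improves it. Hafalir, Kojima, and Yenmez proved that pseudo \Mn-concavity is sufficient and asked whether it can be weakened. We prove that no algorithm can decide implementability from the finite table of an objective's values. This holds for two-valued objectives and eight schools, with or without randomization. Consequently, every checkable sufficient condition can be weakened further. We also prove an exact converse for policy goals: if one additional seat must be kept filled by a student of any type, a goal is implementable if and only if it is \Mn-convex.
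\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
\textit{Let us calculate.}\\
\textsc{Gottfried Wilhelm Leibniz}
\end{flushright}

Leibniz hoped that disputes could be settled by calculation. The following question seems well suited to this treatment. A school authority has finitely many seats and recognizes finitely many types of students. It writes down the distributions of types to schools that it finds acceptable. Can this policy be combined with efficiency, voluntary participation, and truthful reporting, whoever the students turn out to be?

Hafalir, Kojima, and Yenmez \cite{HKY}, henceforth HKY, show that the answer is sometimes no. They also show that it is yes whenever the policy's objective is pseudo \Mn-concave, a condition that can be checked on the objective alone. They close by asking whether the condition can be weakened. It is easily seen not to be necessary: with a single school, every individually rational mechanism is strategy-proof. The substantive problem is to find the condition that separates the implementable objectives from the rest.

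We show that no checkable condition does so. We convert any computer program into a finite list of acceptable distributions. If the program runs forever, a deterministic mechanism with the required properties exists for every set of students and every initial matching. If it halts, there is a market in which not even a random mechanism has them (Theorem \ref{thm:main}). Thus implementability is undecidable, and there is no weakest checkable sufficient condition. Moreover, the smallest market in which a policy fails is not bounded by any computable function of the policy (Corollary \ref{cor:main}).

This happens even though the policy is finite and the number of seats is fixed. Only the number of applicants is unbounded, and the policy never sees those who are left unmatched. Strategy-proofness nevertheless connects the outcomes at different preference profiles, and we use these connections to make the applicants' reports serve as the memory of a computation.

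Our second result identifies where discrete convexity is the exact boundary. Suppose that, besides the schools covered by a policy goal, there is one seat that must stay filled but may go to a student of any type. Then the goal is implementable if and only if it is \Mn-convex, again with or without randomization (Theorem \ref{thm:seat}).

\subsection*{Related Literature}\hfill\\
The positive result of HKY builds on the top trading cycles mechanism of Suzuki, Tamura, and Yokoo \cite{STY} for M-convex constraints; see also \cite{S23}. The closest work on necessity is by Imamura and Kawase \cite{IK}. With endowments, they show that generalized matroids form a maximal domain of school-by-school constraints. Without endowments, they give a sufficient condition and a different necessary condition for efficient, individually rational, group strategy-proof allocation. Kawase \cite{K26} extends the matroid results to indifferences. A maximal domain theorem says that a constraint causes trouble in combination with suitable other constraints, and so it does not say whether a given policy is implementable. Theorem \ref{thm:seat} follows the approach of \cite{IK}. It covers constraints that link schools, uses one extra seat, and allows lotteries. Theorem \ref{thm:main} shows that a checkable characterization is impossible without some restriction on the policy.

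For a fixed set of agents, S\"onmez \cite{So} derives a necessary condition from the core, and Root and Ahn \cite{RA} study efficient and group strategy-proof mechanisms under arbitrary constraints. We repeatedly use the truncation argument familiar from Alcalde and Barber\`a \cite{AB}, \cite{So}, and Example 1 of HKY.

Conitzer and Sandholm \cite{CS} prove NP-hardness results for mechanism design in finite settings. Geist and Endriss \cite{GE} and Endriss \cite{En} find impossibility theorems by searching small instances by computer and extending them to larger ones. In our setting, no computable limit on the size of such a search makes it complete. The undecidable problem from which we start is due to Minsky \cite{Mi}.

Section \ref{sec:model} sets out the model. Section \ref{sec:main} develops the undecidability theorem, Section \ref{sec:seat} gives the converse, and Section \ref{sec:conc} concludes. Proofs are in the Appendix.

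\section{Model}\label{sec:model}

We use the model of HKY. There are finite sets $\mathcal C$ of schools and $\mathcal T$ of types, and school $c$ has $q_c$ seats. A \df{distribution} $\xi\in\mathbb N^{\mathcal C\times\mathcal T}$ counts the students of each type at each school. The finite set of distributions that respect capacities is $\Xi^0$. The unit vector for $e=(c,t)$ is written $\chi_e$ or $\chi_c^t$. A \df{distributional objective} is a function $f:\Xi^0\to\mathbb Q$. Rational values lose no generality, because only their order matters.

A \df{market} consists of a finite set of students, each with a type, and an initial matching $\mu_0$. Each student may have any strict ranking of the schools and the outside option $\emptyset$. She \df{accepts} an outcome if she strictly prefers it to her initial one. She \df{lists} $(x_1,\dots,x_n)$ if she accepts exactly these outcomes, in this order. The distribution of a matching $\mu$ is $\xi(\mu)$.

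A mechanism is \df{desirable} if it is strategy-proof and its outcome $\mu$ always has three properties:
\begin{itemize}
\item $f(\xi(\mu))\ge f(\xi(\mu_0))$;
\item no matching satisfying this inequality Pareto dominates $\mu$ (constrained efficiency);
\item nobody prefers her initial outcome to her outcome in $\mu$ (individual rationality).
\end{itemize}
A random mechanism is strategy-proof if, for each student, the lottery from reporting truthfully first-order stochastically dominates the lottery from any other report. It is desirable if, in addition, every matching in its support has the three properties. Holding the other reports fixed, strategy-proofness has two immediate consequences.
\begin{enumerate}[(S1)]
\item If two reports have the same set of top $n$ outcomes, they give this set the same probability.
\item If two reports always yield outcomes in a set that they rank identically, they yield the same lottery.
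\end{enumerate}

\begin{definition}
An objective is \textbf{implementable} if every market has a desirable deterministic mechanism.
\end{definition}

A \df{policy goal} is a nonempty set $\Xi\subseteq\Xi^0$, which we identify with its indicator function. It is \df{\Mn-convex} if, for all $x,y\in\Xi$ and all $e$ with $x_e>y_e$, both $x-\chi_e+\chi$ and $y+\chi_e-\chi$ belong to $\Xi$ for some $\chi\in\{0\}\cup\{\chi_{e'}:x_{e'}<y_{e'}\}$. We use the following result.

\begin{fact}[{\cite[Corollary 1]{HKY}}]
If $\Xi$ is \Mn-convex and $\xi(\mu_0)\in\Xi$, then a top trading cycles (TTC) mechanism is desirable for $\Xi$.
\end{fact}

When $\xi(\mu_0)\notin\Xi$, the goal imposes no restriction, and the Fact applies to the \Mn-convex set $\Xi^0$. Hence only markets with $\xi(\mu_0)\in\Xi$ matter for the implementability of a goal.

\section{Deciding Implementability}\label{sec:main}

The construction has three steps. First, a goal can impose a notion of efficiency of our choosing. Second, such a notion can force one mechanism to solve several allocation problems consistently. Third, consistent solutions can be forced to follow a computation. Throughout this section there are eight schools, with capacities large enough never to bind. We give them different names at different steps.

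\subsection{An Example}\hfill\\
Ordinarily, a matching that can serve as a Pareto improvement is also one that the mechanism may select. Incentives can separate these two roles.

\begin{example}\label{ex:gh}
Everyone is initially unmatched, and students $G$ and $H$ have types of their own. The goal allows them the pairs of outcomes
\[(\emptyset,\emptyset),\qquad(a,\emptyset),\qquad(a,a),\qquad(b,b).\]
With the first pair, nobody else may be matched. The last pair is allowed with nobody else matched.

Suppose that $H$ lists $(a,b)$. If $G$ lists $(b)$, efficiency and individual rationality force $(b,b)$. Strategy-proofness then forces $(b,b)$ when $G$ lists $(b,a)$. So against this report of $G$, student $H$ cannot obtain $a$.

Now let $G$ list $(b,a)$ and $H$ list $(a)$. A matching with $(a,a)$ is never selected, whatever the other students report. Yet it rules out each matching with $(a,\emptyset)$ that they all find weakly worse.\qed
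\end{example}

\subsection{Specifications}\hfill\\
We distinguish two \df{counter types}, $1$ and $2$, and call all other types \df{singular}. A set of students is \df{regular} if it has exactly one student of each singular type. The number of counter students is unrestricted. In Definitions \ref{def:spec} and \ref{def:prot}, everyone is initially unmatched.

\begin{definition}\label{def:spec}
A \textbf{specification} is a finite set $\Lambda$ of labels. Each label $\ell$ has a distribution $d_\ell$ and a finite set $D_\ell$ of distributions, called its \textbf{threats}. A matching $\mu$ \textbf{complies} with $\ell$ if it is individually rational, $\xi(\mu)=d_\ell$, and no matching with distribution in $D_\ell$ is weakly preferred to $\mu$ by all students. A \textbf{(random) solution} is a strategy-proof (random) mechanism each of whose outcomes complies with some label.
\end{definition}

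A specification is \df{simple} if it satisfies the following conditions.
\begin{enumerate}[(a)]
\item There are at least two labels, and $d_\ell=0$ for some $\ell$.
\item Each $d_\ell$ has at most one student of each type. Each threat is a $0$--$1$ vector with at most one student of each singular type.
\item For each $\ell$, each singular type takes at most two positions, counting $\emptyset$, across $\{d_\ell\}\cup D_\ell$. On the counter types, any two members of this set differ at most by adding, removing, or moving one student.
\end{enumerate}

\begin{proposition}\label{prop:enforce}
From a simple specification one can compute a policy goal $\Xi\ni0$, with the same schools and additional types, such that:
\begin{enumerate}[(i)]
\item if the specification has a solution for every regular set of students, then $\Xi$ is implementable;
\item if it has no random solution for some regular set, then some market with everyone initially unmatched has no desirable random mechanism for $\Xi$.
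\end{enumerate}
\end{proposition}

Part (ii) rests on Example \ref{ex:gh}. Most of the work is in part (i), which must handle all reports of the added students and all initial matchings.

\subsection{Protocols}\hfill\\
A \df{test} is a specification for the counter types alone that satisfies (b) and (c), has at most four labels, and has at most one student in each $d_\ell$. We call its labels \df{results}.

\begin{definition}\label{def:prot}
A \textbf{protocol} consists of finitely many tests $(\Lambda_v)_{v\in V}$ and a nonempty set $\Omega\subseteq\prod_v\Lambda_v$. For a set of counter students, a \textbf{random solution} consists of a lottery $\pi(P)$ on $\Omega$ for each profile $P$ and a strategy-proof random mechanism $\psi^v$ for each test. With each matching, $\psi^v$ announces a result with which the matching complies. At $P$, this result must have the law of $\omega_v$ under $\pi(P)$. A \textbf{solution} is a random solution in which all lotteries are degenerate.
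\end{definition}

Thus the same reports are used in several separate allocation problems, and $\Omega$ says which results may occur together.

\begin{proposition}\label{prop:link}
From a protocol one can compute a simple specification such that, for each set of counter students:
\begin{enumerate}[(i)]
\item if the protocol has a solution, so does the specification;
\item if the specification has a random solution, so does the protocol.
\end{enumerate}
\end{proposition}

\subsection{Counter Machines}\label{sec:machine}\hfill\\
A \df{two-counter machine} has finitely many instructions, including a first instruction $p_0$ and a halting instruction $h$. Both counters start at zero. Each instruction $p\ne h$ acts on one counter. An \emph{increment} adds one and passes to $\mathrm{next}(p)$. A \emph{decrement} passes to $\mathrm{zero}(p)$ if the counter is zero, and otherwise subtracts one and passes to $\mathrm{next}(p)$. The \df{run} is the resulting sequence of configurations $(p,n_1,n_2)$.

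Any Turing machine with a given input can be effectively converted into a two-counter machine that halts exactly when it does \cite[Chapter 14]{Mi}. By making four copies of each non-halting instruction, we may assume that such an instruction determines the parities of both counters along the run.

We build a protocol using three schools $c_0,c_1,m$. The value of counter $k$ will be the number of type-$k$ students who list $(c_1)$. When an instruction $p\ne h$ is under discussion, $k$ denotes its counter, and $(u,u')$ denotes $(c_0,c_1)$ for an increment and $(c_1,c_0)$ for a decrement. Changing the counter amounts to changing one list from $(u)$ to $(u')$. In the table, $c$ and $c'$ range over the three schools.

\begin{center}\small
\begin{tabular}{llll}
\hline
Test & Result & Distribution & Threats\\ \hline
demand, for each $(c,k)$ & yes & $\chi_c^k$ & none\\
 & no & $0$ & $\chi_c^k$\\
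control, for each $p$ & yes, no & $0$ & none\\
source, for each $p\neq h$ & yes & $\chi_u^k$ & none\\
 & no & $0$ & none\\
choice, for each $p\neq h$ & $c$ & $\chi_c^k$ & $\chi_{c'}^k$ for $c'\ne c$\\
 & no & $0$ & none\\
marker, for each $p\neq h$ & $c$ & $\chi_c^k$ & $\chi_c^k+\chi_m^k$ if $c\ne m$\\
 & no & $0$ & none\\ \hline
\end{tabular}
\end{center}

Let $N_c^k$, $Q_p$, $A_p$, and $L_p$ be the statements that the result of the demand, control, source, and choice test, respectively, is not ``no.'' The set $\Omega$ consists of the vectors of results that obey the following rules.
\begin{enumerate}[(R1)]
\item The choice and marker tests for $p$ have the same result, and $A_p$ implies $L_p$.
\item $Q_h$ is false. If $N_{c_1}^k$ and $N_m^k$ are false for both $k$, then $Q_{p_0}$ holds.
\item $Q_p$ and $N_u^k$ together imply $A_p$. For a decrement, $Q_p$ and $\neg N_u^k$ together imply $Q_{\mathrm{zero}(p)}$.
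\item $L_p$, $\neg A_p$, and $\neg N_m^k$ together imply $Q_{\mathrm{next}(p)}$.
\end{enumerate}
This set is nonempty: answer yes in every demand test and no in every other test.

The rules work as follows. When instruction $p$ has to change its counter, the source test seats some student $j$ who lists $(u)$. She could single herself out by ranking $m$ first, and this possibility forces the choice test to seat her whether she lists $(u)$ or $(u')$. After she switches to $(u')$, the source test can seat nobody, since that student would have a claim to the same single seat in the choice test. Rule (R4) then activates the next instruction at the new profile.

\begin{proposition}\label{prop:machine}
If the machine runs forever, its protocol has a solution for every set of counter students. If it halts, the protocol has no random solution for some set of counter students.
\end{proposition}

Composing the three constructions gives the main result.

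\begin{theorem}\label{thm:main}
An algorithm converts each two-counter machine $M$ into a policy goal $\Xi_M\ni0$ with eight schools such that:
\begin{enumerate}[(i)]
\item if $M$ runs forever, then $\Xi_M$ is implementable;
\item if $M$ halts, then some market with everyone initially unmatched has no desirable random mechanism for $\Xi_M$.
\end{enumerate}
\end{theorem}

Call a condition on objectives \df{checkable} if some algorithm halts exactly on the objectives that satisfy it. Every exchange axiom on the finite set $\Xi^0$ is checkable, including pseudo \Mn-concavity. So is the existence of any finite certificate that an algorithm can verify, however large it may be.

\begin{corollary}\label{cor:main}\hfill
\begin{enumerate}[(i)]
\item Implementability is undecidable; more precisely, it is $\Pi^0_1$-complete. It remains undecidable if random mechanisms are allowed, if only empty initial matchings are considered, or both.
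\item Every checkable sufficient condition misses infinitely many implementable goals. In particular, there is no weakest one.
\item No computable function of a non-implementable goal bounds the number of students in the smallest market without a desirable mechanism.
\item If ZFC is consistent, one can construct an implementable goal whose implementability is not provable in ZFC.
\end{enumerate}
\end{corollary}

\section{When Discrete Convexity Is Necessary}\label{sec:seat}

The goals $\Xi_M$ regulate every seat by type. A small departure from this changes the answer. Given a goal $\Xi$, add a school $c^*$ with one seat. Let $\Xi^+$ require that the distribution at the original schools belong to $\Xi$ and that $c^*$ be occupied by a student of any type. For instance, $c^*$ may be an institution that releases its member only in return for a replacement.

\begin{theorem}\label{thm:seat}
For every policy goal $\Xi$, the following are equivalent:
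\begin{enumerate}[(i)]
\item $\Xi$ is \Mn-convex;
\item $\Xi^+$ is implementable;
\item every market has a desirable random mechanism for $\Xi^+$.
\end{enumerate}
\end{theorem}

Hence the \Mn-convex goals form the largest class of implementable goals that is closed under adding such a seat.

\section{Conclusion}\label{sec:conc}

The sufficient condition of HKY can be weakened, and so can every checkable condition that replaces it. A characterization of implementable policies must therefore restrict the policies considered or require some robustness. Theorem \ref{thm:seat} shows that, for policy goals, robustness to one seat leads back to \Mn-convexity.

The goals in Theorem \ref{thm:main} are artificial and use many types. The theorem concerns guarantees across markets: in any one market, existence can be decided by exhaustive search. We do not know whether implementability is decidable for a fixed number of types, or for goals defined only by ceilings.

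\appendix

\section{Omitted Proofs}

We begin with a lemma that lets one student stand for a whole type.

\begin{lemma}\label{lem:del}
Suppose that every distribution in $\Xi$ has at most one student of type $t$. Take a market with $\xi(\mu_0)\in\Xi$, and replace its type-$t$ students by a single one, keeping the initial distribution. If the new market has a desirable mechanism, so does the original market.
\end{lemma}

\begin{proof}
Call the new student the delegate. If the original market has no type-$t$ student, let the delegate rank $\emptyset$ first. Otherwise order these students as $s_1,\dots,s_n$, with the initially matched one, if any, first.

The delegate ranks first the schools that $s_1$ prefers to $\emptyset$, in the order of $s_1$, then those that $s_2$ prefers to $\emptyset$, and so on, skipping repetitions. Next comes $\emptyset$, followed by the remaining schools in the order of $s_1$. Run the given mechanism. If the delegate receives a school, give it to the first $s_i$ who prefers it to $\emptyset$, or to $s_1$ if there is none. Leave the other type-$t$ students unmatched.

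The delegate receives her best element of the set $Y$ of outcomes that she can obtain by some report. This set contains $\mu_0(s_1)$ and does not depend on type-$t$ reports. For $i>1$, student $s_i$ is unmatched if an earlier student prefers a school in $Y$ to $\emptyset$. Otherwise she receives her best element of $Y\cup\{\emptyset\}$. Student $s_1$ receives her best element of $Y\cup\{\emptyset\}$ if another type-$t$ student prefers a school in $Y$ to $\emptyset$, and her best element of $Y$ otherwise. This gives strategy-proofness and individual rationality for type $t$. The other types inherit both properties.

Suppose that a matching satisfying the goal Pareto dominates the outcome. Let $y$ be the delegate's outcome, and let $y'$ be the school used by type $t$ in the dominating matching, or $\emptyset$ if there is none. If the delegate ranks $y$ above $\emptyset$, its holder must remain seated. The holder weakly prefers $y'$ to $y$, and hence so does the delegate. Suppose instead that the delegate does not rank $y$ above $\emptyset$. Then either she ranks $y'$ above $\emptyset$, or $y$ and $y'$ are the two outcomes of $s_1$, which she ranks as $s_1$ does. In all cases she weakly prefers $y'$, and $y'=y$ only if no type-$t$ student has moved. This gives a Pareto improvement in the new market, a contradiction.
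\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:enforce}]
Call the types of the specification \emph{base types}. Let $E$ be the set of pairs of a school and a base type. Let $\Delta$ be the set of $z\in\{0,1\}^E$ with at most one student of each singular type. It is a product of \Mn-convex sets, so it is \Mn-convex.

Add the following singular \emph{auxiliary types}:
\[G,\quad H,\quad Z_\ell\ (\ell\in\Lambda),\quad K_{\ell,e}\ (\ell\in\Lambda,\ e\in E),\quad W_1,\dots,W_4.\]
Fix two schools $a$ and $b$. Auxiliary students other than $G$ and $H$ are \emph{switches}. A switch is either at $a$, written $1$, or unmatched, written $0$. The goal $\Xi$ consists of the five kinds of distributions below, where $*$ permits both values. Each capacity equals the total number of types.

\begin{center}\small
\begin{tabular}{llccllcccc}
\hline
Kind & Base part $z$ & $G$ & $H$ & $Z$'s at $0$ & $K_{\ell',e}$ & $W_1$ & $W_2$ & $W_3$ & $W_4$\\ \hline
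null & $0$ & $\emptyset$ & $\emptyset$ & all & $0$ & $0$&$0$&$0$&$0$\\
legal for $\ell$ & $d_\ell$ & $a$ & $\emptyset$ & only $Z_\ell$ & $*$ if $\ell'=\ell$, else $z_e$ & $*$&$*$&$0$&$1$\\
threat for $\ell$ & any in $D_\ell$ & $a$ & $a$ & only $Z_\ell$ & at least $z_e$ & $1$&$*$&$*$&$1$\\
escape & any in $\Delta$ & $a$ & $a$ & two or more & $*$ & $1$&$*$&$*$&$1$\\
veto & any in $\Delta$ & $b$ & $b$ & none & $*$ & $0$&$1$&$1$&$*$\\ \hline
\end{tabular}
\end{center}

\emph{Part (ii).} Take a regular set of base students and one student of each auxiliary type, all initially unmatched. We derive a random solution from any desirable random mechanism. Let every switch list $(a)$, and let the base reports be arbitrary.

If $G$ lists $(b)$ and $H$ lists $(a,b)$, only null and veto outcomes are individually rational. The null outcome is dominated by a veto outcome with $z=0$. So $G$ receives $b$ for sure. By (S1), she also does when she lists $(b,a)$, and then $H$ receives $b$ for sure. By (S1) again, $H$ never receives $a$ when $G$ lists $(b,a)$ and $H$ lists $(a)$.

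Fix these last two reports. Every outcome is null or legal. The null outcome is dominated by a legal one with $d_\ell=0$, so every outcome is legal for some $\ell$. Its base matching complies with $\ell$. Otherwise all base students weakly prefer a matching with distribution in $D_\ell$. Adopting it, and placing $H$ and all the $K$'s and $W$'s at $a$, would be a Pareto improvement within $\Xi$. Hence the base matchings form a random solution.

\medskip
\emph{Part (i).} By Lemma \ref{lem:del}, it suffices to treat regular markets with $\xi(\mu_0)\in\Xi$. We use three devices.

\emph{Binary students.} Suppose that a mechanism gives a student either her initial outcome or one other fixed outcome, and reads from her report only whether she accepts the latter. If the mechanism is individually rational, she cannot gain by misreporting. We call such a student binary. All switches will be binary. We may therefore design the mechanism separately for each profile of answers of the binary students, checking incentives only for the others.

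\emph{Dictation.} Suppose that some switches have the entry $*$ in the row of the initial distribution. To let them \emph{dictate} is to give each her preferred value, treat the result as the initial matching, and discard all distributions with other values for these switches. A Pareto improvement cannot change these values, so efficiency for the smaller goal implies efficiency for $\Xi$.

\emph{Completion.} Suppose that all auxiliary students are binary. Given their answers, call a remaining distribution \emph{admissible} if it is individually rational for them. Let $\Xi'$ be the set of base parts of admissible distributions. It contains the initial base part. It suffices to find a desirable mechanism for the base students with goal $\Xi'$. We run it, and then choose an admissible completion that is Pareto optimal for the auxiliary students. Any Pareto improvement would be admissible. It would leave the base matching unchanged, by efficiency for $\Xi'$ and strictness of preferences, and so would contradict the choice of completion.

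\medskip
\textbf{Case 1:} The initial distribution is a veto distribution.

Let $W_4$ dictate. The remaining outcomes of $G$ lie in $\{a,b\}$ or in $\{\emptyset,b\}$, so we can treat her as binary. Run TTC for the base students with goal $\Delta$. Its outcome has a completion in which no auxiliary student moves further. Among the completions that are individually rational for $G$ and the switches, keep those best for $H$, and choose a Pareto optimal one. The base matching does not depend on auxiliary reports, and $H$ chooses from a set that does not depend on her report. So the mechanism is strategy-proof and individually rational. It is efficient by the argument given for completion.

\medskip
\textbf{Case 2:} The initial distribution is legal, threat, or escape; or it is null and some $Z_\ell$ does not accept $a$.

We first make $G$ and $H$ binary.
\begin{itemize}
\item If the initial distribution is legal, let $W_1$ and $W_2$ dictate. Besides legal distributions, only threats and escapes remain if $W_1=1$, only vetoes if $(W_1,W_2)=(0,1)$, and only the null distribution if $(W_1,W_2)=(0,0)$.
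\item If it is a threat or an escape, let $W_3$ dictate. Besides threats and escapes, only vetoes remain if $W_3=1$, and only legal and null distributions if $W_3=0$.
\item If it is null, discard the vetoes, none of which is individually rational.
\end{itemize}
In each situation, $G$ and $H$ have at most two possible outcomes each. We apply completion, distinguishing three subcases.

\textbf{Subcase 2.1:} An escape or a veto is admissible. Then $\Xi'=\Delta$, and TTC is desirable.

\textbf{Subcase 2.2:} No escape or veto is admissible, but a threat for some $\ell$ is. No admissible distribution has $Z_{\ell'}=0$ with $\ell'\ne\ell$, since setting $Z_{\ell'}=0$ in the threat would then give an admissible escape. Hence $\Xi'\subseteq\{d_\ell\}\cup D_\ell$. By (c), we can treat the singular base students as binary and apply completion again, leaving only the counter students. Any two distributions in their goal differ by adding, removing, or moving one student. Such a set is \Mn-convex, because the required exchange just swaps the two distributions. So TTC is desirable.

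\textbf{Subcase 2.3:} Only legal and null distributions are admissible. If the initial distribution is null, some $Z_\ell$ must stay at $0$, so $\Xi'\subseteq\{0,d_\ell\}$. If it is legal for $\ell$, let the switches $(K_{\ell,e})_{e\in E}$ dictate before applying completion. Each remaining admissible distribution is legal for $\ell$ or has the dictated vector as its base part.

Either way, $\Xi'$ has at most two members, each with at most one student of each type by (b). By Lemma \ref{lem:del}, we may assume that there is one student of each base type. All of them can be treated as binary, so selecting an individually rational and efficient matching on the basis of their answers is desirable.

\medskip
\textbf{Case 3:} The initial distribution is null and every $Z_\ell$ accepts $a$.

Offer $G$ the outcome $\emptyset$. Also offer $a$ if $W_4$ accepts $a$, and offer $b$ if $W_2$ and $W_3$ accept $a$ and $H$ accepts $b$. No individually rational matching in the goal gives $G$ anything else. She receives her best offer, so a Pareto improvement cannot change her outcome.

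If she takes $\emptyset$, select the null outcome, which is the only one that leaves her unmatched. If she takes $b$, select the veto outcome in which the base students are assigned by TTC for $\Delta$ and the starred switches have their preferred values. Both selections are efficient and individually rational.

Suppose that she takes $a$. Let $E^*$ be the set of $e\in E$ such that $K_{\ell,e}$ accepts $a$ for every $\ell$. In the report of each base student of type $t$, move the schools $c$ with $(c,t)\notin E^*$ to the bottom. Apply the solution of the specification to the modified reports, and take a label $\ell$ with which its matching complies. Complete it to a legal outcome for $\ell$, giving the starred switches their preferred values. The base matching uses only pairs in $E^*$, so the outcome is individually rational.

A Pareto improvement must keep $G$ and every $Z_{\ell'}$ with $\ell'\ne\ell$ at $a$. So it is legal for $\ell$ or a threat for $\ell$. If it is legal, every seated base student must keep the only seat of her type, and no switch can gain, so nobody is better off. If it is a threat, individual rationality for the $K$'s shows that its base matching uses only pairs in $E^*$. The modification preserves the ranking of these schools and $\emptyset$. All base students therefore weakly prefer this matching under the modified reports, contradicting compliance.

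Finally, the offers to $G$ do not depend on her report, and $H$ is binary in this case, with outcomes $\emptyset$ and $b$. Base students affect neither the choice of $G$ nor $E^*$. They face a constant mechanism, TTC, or the solution applied to modified reports. The last is strategy-proof because the modification preserves the ranking of every outcome that can be assigned.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:link}]
Number the results of each test within $\{1,\dots,4\}$, and name the eight schools $\on_r$ and $\off_r$ for $r=1,\dots,4$. Add a singular type $J_v$, called a \emph{carrier}, for each test $v$. Below, $d$ ranges over the distributions of counter types with at most one student. There are three kinds of labels.
\begin{itemize}
\item \emph{Neutral}, for each $\omega\in\Omega$, $V'\subseteq V$, and $d$. Carrier $J_v$ is at $\off_{\omega_v}$ if $v\in V'$ and is unmatched otherwise. The counter part is $d$. There is one threat for each $v$, obtained by moving $J_v$ to $\on_{\omega_v}$ if $v\in V'$, and to $\off_{\omega_v}$ otherwise.
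\item \emph{Active}, for each $v$ and $r\in\Lambda_v$. Carrier $J_v$ is at $\on_r$, the other carriers are unmatched, and the counter part is the distribution of result $r$. A threat is obtained either by moving $J_v$ to $\off_r$ or by replacing the counter part with a threat of result $r$.
\item \emph{Free}, for each $d$ and each way to place two or more carriers at on-schools, leaving the other carriers unmatched. These labels have no threats.
\end{itemize}
Conditions (b) and (c) hold by inspection. Condition (a) holds by taking $V'=\varnothing$ and varying $d$.

\emph{Part (i).} Let $\omega=\pi(P)$, where $P$ is the profile of the counter students. Call $J_v$ \emph{live} if her best element of $\{\on_{\omega_v},\off_{\omega_v},\emptyset\}$ is $\on_{\omega_v}$. If no other carrier is live, $J_v$ receives her best element of this set. Otherwise she receives her best among the on-schools and $\emptyset$. If exactly one carrier $J_v$ accepts an on-school, assign the counter students by $\psi^v$. Otherwise leave them unmatched.

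No carrier affects her own menu, and no counter student affects which mechanism is applied to her. So the mechanism is strategy-proof and individually rational. If no carrier is live, each picks her off-school or $\emptyset$, and the outcome complies with a neutral label. Suppose that $J_v$ is live. If another carrier accepts an on-school, both receive on-schools and the outcome complies with a free label. Otherwise the other carriers are unmatched, $J_v$ receives $\on_{\omega_v}$ and prefers it to $\off_{\omega_v}$, and $\psi^v$ is used. The outcome complies with the active label $(v,\omega_v)$.

\emph{Part (ii).} Consider the lists
\begin{align*}
O&=(\off_1,\off_2,\off_3,\off_4),\\
O'&=(\off_1,\on_1,\dots,\off_4,\on_4),\\
O''&=(\on_1,\off_1,\dots,\on_4,\off_4).
\end{align*}
Fix $P$. When all carriers list $O$, an outcome can comply only with a neutral label with $V'=V$. The seats of the carriers therefore define a lottery $\pi(P)$ on $\Omega$.

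Now let only $J_v$ change her list. Free labels and active labels of other tests are not individually rational. Neutral labels still require $V'=V$. Under $O'$, the threat of moving $J_v$ to $\off_r$ excludes her active labels. So she receives an off-school, with the same law as under $O$ by (S2). Under $O''$, the threat of moving her to $\on_r$ excludes the neutral labels. So the outcome complies with an active label $(v,r)$.

Applying (S1) to the top $2,4,6$, and $8$ outcomes shows that each pair $\{\on_r,\off_r\}$ has the same probability under $O'$ and $O''$. Hence $r$ has the law of $\omega_v$ under $\pi(P)$. Let $\psi^v(P)$ be the random matching of counter students under $O''$, announced with the result $r$. The carriers' reports do not depend on $P$, so $\psi^v$ is strategy-proof. Compliance with $(v,r)$ implies compliance with $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:machine}]
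\emph{The machine runs forever.} Ignore all schools other than $c_0,c_1,m$ in the reports, and fix an order of the students. A student is \emph{idle} if she accepts none of the three. A profile is \emph{orderly} if each student is idle or lists $(c_0)$ or $(c_1)$ and, within each type, those listing $(c_1)$ precede those listing $(c_0)$. Its \emph{value} is $(n_1,n_2)$, where $n_k$ counts the type-$k$ students listing $(c_1)$.

The control test for $p$ answers yes exactly when the profile is orderly and $(p,n_1,n_2)$ occurs in the run. The demand test $(c,k)$ seats the first type-$k$ student who accepts $c$, and answers no if there is none.

For $p\ne h$, call a type-$k$ student $j$ a \emph{$p$-pivot} if, given the other reports, $Q_p$ holds when she lists $(u)$ and the profile is also orderly when she lists $(u')$. Being a pivot does not depend on her own report.

At most one $p$-pivot is not idle. Suppose that $j$ and $j'$ are two such students, with $j$ first. Because $j$ is a pivot, $j'$ lists $(c_0)$. Because $j'$ is a pivot, $j$ lists $(c_1)$. So the number of other type-$k$ students listing $(c_1)$ is one larger for $j'$ than for $j$. The run then visits $p$ with two values of counter $k$ that differ by one, contrary to the parity assumption.

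In the source test for $p$, a pivot receives $u$ if she accepts it. In the choice and marker tests, a pivot who is not idle receives her best school. Nobody else is seated, and the result is no if nobody is seated. In every test, each student receives her best element of a menu that contains $\emptyset$ and does not depend on her report. So the mechanisms are strategy-proof and individually rational. They comply with their results. For the marker test, this is because the pivot prefers her seat $c\ne m$ to $m$ and nobody else accepts $m$. For the other tests it is immediate.

It remains to verify the rules. Rule (R1) holds by construction. Rule (R2) holds because the run never reaches $h$, and a profile in which nobody accepts $c_1$ or $m$ is orderly with value $(0,0)$.

For (R3), suppose that $Q_p$ holds. If some type-$k$ student lists $(u)$, the first such student is a pivot when $p$ is an increment, and the last is a pivot when $p$ is a decrement. So $A_p$ holds. If there is no such student and $p$ is a decrement, then $n_k=0$, so $Q_{\mathrm{zero}(p)}$ holds.

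Under the premises of (R4), some pivot is not idle and accepts neither $u$ nor $m$. She lists $(u')$, so the profile is orderly. Its value is obtained by executing $p$ at a configuration of the run, and hence $Q_{\mathrm{next}(p)}$ holds.

\medskip
\emph{The machine halts.} Take $n$ students of each type, where $n$ exceeds every counter value in the run. Suppose that there is a random solution, and write $\Pr_P$ for probability under $\pi(P)$. Compliance forces $N_c^k$ to hold exactly when some type-$k$ student accepts $c$. Call a report \emph{clean} if it lists $(c_0)$ or $(c_1)$. We fix one ranking for each list used below.

Fix $p\ne h$, a type-$k$ student $j$, and clean reports $P_{-j}$. Let $\alpha_j(P_{-j})$ be the probability that the source test for $p$ seats $j$ when she lists $(u)$.

\smallskip
\noindent\textbf{Claim.} \emph{Whether $j$ lists $(c_0)$ or $(c_1)$, the choice test for $p$ seats her with probability at least $\alpha_j(P_{-j})$.}
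\smallskip

Write $\alpha=\alpha_j(P_{-j})$, and first let $j$ list $(m,u)$. The source test can give her only $u$ or $\emptyset$, so by (S2) it seats her with probability $\alpha$. By (R1), $L_p$ has probability at least $\alpha$.

We show that each result $c\in\{c_0,c_1\}$ has probability zero. By (R1), it suffices to exclude it in either the marker test or the choice test. Suppose that another type-$k$ student accepts $c$, and take an outcome of the marker test with result $c$. Put $j$ at $m$ and, if she was the student at $c$, give $c$ to that other student. Everyone is weakly better off, which violates compliance. If no other type-$k$ student accepts $c$, then result $c$ in the choice test must seat $j$. She prefers $m$, which again violates compliance.

Thus the choice test has result $m$ with probability at least $\alpha$, and this result seats $j$, the only student who accepts $m$. Now let $j$ list $(c,m)$ for either $c\in\{c_0,c_1\}$. By strategy-proofness, she receives $c$ or $m$ with probability at least $\alpha$. The threat $\chi_c^k$ excludes $m$, so she receives $c$ with at least this probability. By (S1), the same holds when she lists $(c)$. This proves the Claim.

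\smallskip
We now show by induction that, for each configuration $(p,n_1,n_2)$ of the run, there is a clean profile $P$ with $\Pr_P(Q_p)>0$ at which exactly $n_k$ students of each type $k$ list $(c_1)$. Rule (R2) gives the first configuration. For a decrement at zero, (R3) gives the next configuration at the same profile.

In every other step, some type-$k$ student lists $(u)$, so (R3) gives $\Pr_P(A_p)>0$. Hence $\alpha_j(P_{-j})>0$ for some type-$k$ student $j$ who lists $(u)$. Let $P'$ be the profile in which she lists $(u')$ instead, and let $U$ be the set of type-$k$ students listing $(u)$ at $P'$. The choice test seats at most one student, and $j\notin U$. Applying the Claim to $j$ and to each member of $U$ gives
\[
\Pr\nolimits_{P'}(L_p)\ \ge\ \alpha_j(P_{-j})+\sum_{i\in U}\alpha_i(P'_{-i})\ =\ \alpha_j(P_{-j})+\Pr\nolimits_{P'}(A_p).
\]
So with positive probability $L_p$ holds and $A_p$ fails at $P'$. Nobody accepts $m$, and (R4) yields $\Pr_{P'}(Q_{\mathrm{next}(p)})>0$. The profile $P'$ has the required counts.

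At the last configuration, $Q_h$ has positive probability, contradicting (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Form the protocol of Section \ref{sec:machine}, convert it to a simple specification by Proposition \ref{prop:link}, and convert that to a goal by Proposition \ref{prop:enforce}. If $M$ runs forever, combine Proposition \ref{prop:machine} with part (i) of the other two propositions. If $M$ halts, combine it with their parts (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Markets can be enumerated, and each has finitely many deterministic mechanisms. So non-implementability is recursively enumerable, and implementability is $\Pi_1^0$. Theorem \ref{thm:main} reduces non-halting to implementability and to each of the stated variants. This proves (i).

A checkable sufficient condition missing only finitely many implementable goals would make the implementable goals recursively enumerable, and hence decidable. Adding one missed goal to a checkable sufficient condition gives a weaker one. This proves (ii). A bound as in (iii) would reduce implementability to a finite search.

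For (iv), let $M$ search for a proof of a contradiction in ZFC. If ZFC is consistent, $\Xi_M$ is implementable. Theorem \ref{thm:main} is provable in ZFC, so a proof of implementability would yield a proof of the consistency of ZFC. G\"odel's second incompleteness theorem rules this out.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seat}]
If $\Xi$ is \Mn-convex, so is the product $\Xi^+$, and the Fact gives (ii). Clearly (ii) implies (iii). Assume (iii). We prove two properties for all $x,y\in\Xi$ and all school-type pairs $e$.
\begin{itemize}
\item[(E)] If $y_e>x_e$, then $x+\chi_e\in\Xi$, or $x+\chi_e-\chi_{e'}\in\Xi$ for some $e'$ with $y_{e'}<x_{e'}$.
\item[(L)] If $y_e<x_e$, then $x-\chi_e\in\Xi$, or $x-\chi_e+\chi_{e'}\in\Xi$ for some $e'$ with $y_{e'}>x_{e'}$.
\end{itemize}
A nonempty set of $0$--$1$ vectors satisfies (E) and (L) exactly when it is a generalized matroid, that is, \Mn-convex \cite{Ta,MS}. To pass to integer vectors, give each pair $(c,t)$ a total of $q_c$ copies, and consider the sets of copies whose counts lie in $\Xi$. This family inherits (E) and (L), since two copies of the same pair can always be swapped. Its exchange property, applied to two sets that are nested within each pair, shows that $\Xi$ is \Mn-convex. So (E) and (L) suffice.

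A profile has a \emph{contest} if two students have the same top outcome, no individually rational matching in the goal gives it to both, and each receives it in every individually rational, constrained efficient matching when she alone shortens her list to that outcome. By (S1), a contest contradicts (iii).

The \emph{market from $x$ to $y$} has initial distribution $x$ at the original schools. For each unit of $(x-y)^+$, one corresponding student is a \emph{leaver}, who lists $(\emptyset)$. The other students at these schools accept nothing. For each unit of $(y-x)^+$, there is an \emph{entrant} of the corresponding type, who is initially unmatched and lists the corresponding school. In each use we name the initial holder of $c^*$ and change two lists. The \emph{box} is the set of distributions between $x\wedge y$ and $x\vee y$.

\medskip
\emph{Proof of (E).} Suppose that (E) fails. Fix $x$ and $e=(c,t)$, and choose a violating $y$ that minimizes $\|y-x\|_1$ and, subject to this, maximizes $y_e$. Any $z\in\Xi$ with $z\ge x\wedge y$ and $z_e>x_e$ also violates (E). In particular, $y$ is the only such point in the box. The first two cases use the market from $x$ to $y$.

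\textbf{Case 1:} There are at least two leavers. Let an entrant for $e$ hold $c^*$, and let two leavers list $(c^*,\emptyset)$. Suppose that one shortens her list and stays where she is. The distribution is not $y$, so the holder stays at $c^*$. Making all the moves to $y$, with this leaver at $c^*$, is a Pareto improvement. This is a contest for $c^*$.

\textbf{Case 2:} There is an entrant for some $e'\ne e$. Let her hold $c^*$. Add an unmatched student of type $t$, and let this student and one entrant for $e$ list $(c,c^*)$. If both receive $c$, the holder has no replacement and must stay. The resulting distribution $z$ has $z\ge x\wedge y$, $z_e>x_e$, and $\|z-x\|_1\le\|y-x\|_1$, with equality only if $z_e=y_e+1$. This contradicts the choice of $y$, so they cannot both receive $c$.

If one shortens her list and stays unmatched, the distribution lies in the box. The other cannot receive $c$, since this would require distribution $y$ and leave $c^*$ empty. Moving to $y$, with the first at $c$ and the second at $c^*$, is then a Pareto improvement. This is a contest for $c$.

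\textbf{Case 3:} Otherwise $y=x+r\chi_e-\chi$, where $\chi$ is zero or a unit vector other than $\chi_e$, and $r\ge2$ because (E) fails. Use the market from $y$ to $x$. An extra student holds $c^*$ and lists $(\emptyset)$, and two leavers list $(c^*,\emptyset)$. If one shortens her list and stays, the $e$-coordinate exceeds $x_e$. So the distribution is $y$ and nobody has moved. Moving to $x$, with her at $c^*$, is a Pareto improvement. This is a contest for $c^*$.

\medskip
\emph{Proof of (L).} Suppose that (L) fails. Fix $x$ and $e$, and choose a violating $y$ closest to $x$. Then $y$ is the only point $z$ of $\Xi$ in the box with $z_e<x_e$. If $(x-y)^+-\chi_e$ had a positive coordinate $e'$, applying (E) to $(y,x,e')$ would give another such point. Hence $(x-y)^+=\chi_e$. Since (L) fails, $(y-x)^+$ has at least two units.

Use the market from $y$ to $x$. Its only entrant holds $c^*$, and two leavers list $(\emptyset,c^*)$. If any leaver moves, the distribution differs from $y$, so the entrant moves as well, and one of these two leavers must replace her. They therefore cannot both receive $\emptyset$. If one shortens her list and stays, the other stays or is at $c^*$. Moving to $x$, with the first unmatched and the second at $c^*$, is a Pareto improvement. This is a contest for $\emptyset$, which completes the proof.
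\end{proof}

\end{document}
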